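\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\diam}{\mathit{diam}}

\begin{document}

\title{Average degree in graph powers by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Joining every two vertices of a graph $G$ whose distance is at most $k$ produces its $k$th power $G^k$. DeVos, McDonald and Scheide proved that $G^4$ has average degree at least $\frac{7}{3}d$ whenever $G$ is connected, has minimum degree at least $d\ge 2$, and has $n\ge\frac{8}{3}d$ vertices. We give a short proof, in which one double count replaces their structural analysis. The count shows that for diameter at least $3k$, the average degree of $G^{3k+1}$ is at least
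\[(2k+1)(d+1)-k(k+1)(d+1)^2/n-1.\]
This also strengthens their second theorem, which gives the same bound for $G^{3k+2}$ when $G$ is regular.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. We write $a(G)$, $\delta(G)$ and $\diam(G)$ for the average degree, minimum degree and diameter of a graph $G$. The power $G^k$ is obtained from $G$ by joining every two distinct vertices whose distance is at most $k$. Our subject is how small $a(G^k)$ can be when $G$ is connected and $\delta(G)\ge d$.

This question goes back to Hegarty \cite{He}, who found a constant $c>0$ such that $a(G^3)\ge(1+c)d$ for all connected $d$-regular graphs of diameter at least $3$. Pokrovskiy \cite{Po1} obtained $c=1/6$, and DeVos and Thomass\'e \cite{DT} reached the optimal value $c=3/4$. For higher powers, Pokrovskiy \cite{Po1,Po2} gave bounds under the assumption $\diam(G)\ge k$; when $k=4$ this assumption guarantees only about $2d$. DeVos, McDonald and Scheide \cite{DMS} took the number of vertices into account and proved the following two theorems.

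\begin{theorem}[\cite{DMS}]\label{thm:four}
Let $d\ge2$ be an integer. Every connected graph $G$ with $\delta(G)\ge d$ and with $n\ge\frac83 d$ vertices satisfies
\[a(G^4)\ge\tfrac73 d.\]
\end{theorem}

\begin{theorem}[\cite{DMS}]\label{thm:two}
Let $k\ge0$ be an integer. Every connected $d$-regular graph $G$ with $n$ vertices and $\diam(G)\ge 3k+3$ satisfies
\[a(G^{3k+2})\ge(2k+1)(d+1)-k(k+1)(d+1)^2/n-1.\]
\end{theorem}

The only earlier proof of Theorem \ref{thm:four} that we know is the original one. Graphs with at most $3d$ vertices are handled there by a brief argument. The remaining graphs take a further lemma and fifteen claims, which describe how the vertices of small degree in $G^4$ are arranged in $G$. We avoid this analysis by proving the following stronger statement directly.

\begin{theorem}\label{thm:one}
Let $k\ge1$ be an integer. Every connected graph $G$ with $n$ vertices, $\delta(G)\ge d$ and $\diam(G)\ge3k$ satisfies
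\[a(G^{3k+1})\ge(2k+1)(d+1)-k(k+1)(d+1)^2/n-1.\]
\end{theorem}

We prove Theorem \ref{thm:one} in Section 2 and deduce Theorem \ref{thm:four} in Section 3. Neither section relies on any outside result.

Since $G^{3k+1}$ is a spanning subgraph of $G^{3k+2}$, Theorem \ref{thm:one} contains Theorem \ref{thm:two} (whose case $k=0$ is trivial). The possibility of lowering the exponent in this way was raised in \cite{DMS}. The examples given there show that neither $\frac73$ nor $\frac83$ can be improved in Theorem \ref{thm:four}, and that Theorem \ref{thm:two} is tight up to an additive constant; hence so is Theorem \ref{thm:one}.

It was also suggested in \cite{DMS} that $\frac73 d$ might be improved when the diameter is large. The case $k=1$ of Theorem \ref{thm:one} makes this precise. When $n\ge2(d+1)$ it needs no assumption on the diameter, because for $\diam(G)\le2$ we have
\[a(G^4)=n-1=3d+2-\frac{2(d+1)^2}{n}+\frac{(n-d-1)(n-2d-2)}{n}.\]

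\begin{corollary}
Every connected graph $G$ with $\delta(G)\ge d$ and with $n\ge2(d+1)$ vertices satisfies
\[a(G^4)\ge 3d+2-2(d+1)^2/n.\]
\end{corollary}

Several ingredients of our proof come from earlier work. Sorting the vertices by their distance from a root, and counting the edges of the power which lead toward that root, is the method of Pokrovskiy \cite{Po1}. It already accounts for the leading term of Theorem \ref{thm:one} when almost all vertices are far from the root. Splitting $2k+1$ as $k+(k+1)$, with the two parts counted from opposite ends of an edge, is a device from the proof of Theorem \ref{thm:two} in \cite{DMS}. Lemma \ref{lem:balls} is a local form of a standard argument used in \cite{DMS,Po2}, and our treatment of small graphs in Lemma \ref{lem:small} is essentially that of \cite[Lemma 3.1]{DMS}. What we add is a way of counting near the root which gives the sharp second term, namely the set $Z$ and claim (2) of Section 2. That term is what produces the constant $\frac73$.

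\section{Proof of Theorem \ref{thm:one}}

From now on $G=(V,E)$ is a connected graph with $n$ vertices and $\delta(G)\ge d$, where $d$ is a nonnegative integer, and we put $D=d+1$. Distances are always measured in $G$. For a vertex or a set of vertices $X$, let $B_r(X)$ be the set of vertices at distance at most $r$ from $X$. Thus $|B_1(v)|\ge D$ for every vertex $v$, and $B_1(u)\cap B_1(v)=\emptyset$ whenever $\dist(u,v)\ge3$. A set of vertices is \emph{connected} if it induces a connected subgraph.

\begin{lemma}\label{lem:balls}
Let $t\ge0$ be an integer, and let $X$ be a connected set containing two vertices (possibly equal, if $t=0$) at distance at least $3t$. Then every $x\in X$ satisfies
\[|B_{3t+1}(x)\cap B_1(X)|\ge(t+1)D.\]
\end{lemma}

\noindent{\it Proof:} Pick $y\in X$ at distance at least $3t$ from some vertex of $X$, taking $y=x$ if possible. As $X$ is connected, it contains vertices $y_0,\ldots,y_t$ with $\dist(y,y_i)=3i$. Each $y_i$ lies in $B_{3t}(x)$: this is clear if $y=x$, and otherwise all of $X$ lies in $B_{3t}(x)$. So $B_1(y_0),\ldots,B_1(y_t)$ are disjoint subsets of $B_{3t+1}(x)\cap B_1(X)$.
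\quad\quad$\Box$

\bigskip

To prove Theorem \ref{thm:one} we count the ordered pairs $(u,v)$ at distance at most $3k+1$. First every $v$ selects $kD$ partners $u$. We then show that all but $kD$ vertices $u$ have $(k+1)D$ partners $v$ which did not select them. Since $v$ has degree $|B_{3k+1}(v)|-1$ in $G^{3k+1}$, the theorem may be restated as follows.

\begin{theorem}
If $k\ge1$ and $\diam(G)\ge3k$, then
\[\sum_{u\in V}|B_{3k+1}(u)|\ge(2k+1)Dn-k(k+1)D^2.\]
\end{theorem}

\noindent{\it Proof:} Let $P$ be a shortest path between two vertices at distance $3k-3$. (For the fourth power, $P$ is a single vertex.) Write $h(v)$ for the distance from $v$ to $P$, and let $X_i=\{v\in V: h(v)\le i\}$. For $i\ge0$ the set $X_i$ is connected, contains $P$, and satisfies $B_1(X_i)=X_{i+1}$. Lemma \ref{lem:balls} with $X=X_0$ and $t=k-1$ gives $|X_1|\ge kD$, so we may fix a set $Z\subseteq X_1$ of size exactly $kD$. Call a vertex $v$ \emph{near} if $Z\subseteq B_{3k+1}(v)$, and \emph{far} otherwise.

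\bigskip

\noindent{(1)} If $v$ is far, then $X_{h(v)-2}$ contains two vertices at distance at least $3k$, and it contains at least $kD$ vertices of $B_{3k+1}(v)$.

\smallskip

Take $z\in Z$ with $\dist(v,z)\ge3k+2$. Travelling by way of $P$ shows that $\dist(v,z)\le h(v)+(3k-3)+1$, so $h(v)\ge4$. Let $v,v_1,v_2,v_3,\ldots$ be a shortest path from $v$ to $P$. Then $v_2$ and $z$ both lie in $X_{h(v)-2}$, and $\dist(v_2,z)\ge3k$. For the second assertion, apply Lemma \ref{lem:balls} with $X=X_{h(v)-3}$, $x=v_3$ and $t=k-1$, and note that $B_{3k-2}(v_3)\subseteq B_{3k+1}(v)$.

\bigskip

Each vertex $v$ now selects a set $S(v)\subseteq B_{3k+1}(v)$ of size $kD$. If $v$ is near we take $S(v)=Z$, and if $v$ is far we use (1) to take $S(v)\subseteq X_{h(v)-2}$. Let $I(u)=\{v\in V: u\in S(v)\}$ be the set of vertices which select $u$. Then $I(u)\subseteq B_{3k+1}(u)$ and $\sum_{u\in V}|I(u)|=kDn$.

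\bigskip

\noindent{(2)} If $u\notin Z$, then $|B_{3k+1}(u)\setminus I(u)|\ge(k+1)D$.

\smallskip

By Lemma \ref{lem:balls} it is enough to find a connected set $X$ which contains $u$, contains two vertices at distance at least $3k$, and satisfies $B_1(X)\cap I(u)=\emptyset$. If $I(u)$ is empty, take $X=V$. Otherwise choose $v\in I(u)$ with $h(v)$ minimum and take $X=X_{h(v)-2}$. As $u\notin Z$, the vertex $v$ is far. Hence $u\in S(v)\subseteq X$, and (1) supplies the two distant vertices. Finally, $B_1(X)=X_{h(v)-1}$ misses $I(u)$ by the choice of $v$.

\bigskip

Summing over all $u$ and applying (2) to the $n-kD$ vertices outside $Z$, we obtain
\begin{align*}
\sum_{u\in V}|B_{3k+1}(u)|
 &=\sum_{u\in V}|I(u)|+\sum_{u\in V}|B_{3k+1}(u)\setminus I(u)|\\
 &\ge kDn+(n-kD)(k+1)D\\
 &=(2k+1)Dn-k(k+1)D^2,
\end{align*}
which is the required bound.
\quad\quad$\Box$

\section{The 4th Power}

Theorem \ref{thm:one} gives the bound $\frac73 d$ as soon as $n\ge3D$. Below this threshold $G^4$ is covered by two large cliques, and we can count its missing edges as in \cite{DMS}.

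\begin{lemma}\label{lem:small}
If $d\ge2$, $\diam(G)\ge5$ and $\frac83 d\le n<3D$, then $a(G^4)\ge\frac73 d$.
\end{lemma}

\noindent{\it Proof:} Since $n<3D$, no three vertices are pairwise at distance at least $3$. In other words,
\begin{equation}\tag{$*$}
B_2(x)\cup B_2(y)=V\quad\mbox{whenever }\dist(x,y)\ge3.
\end{equation}
Let $v_0,\ldots,v_5$ be a shortest path between two vertices at distance $5$, and put $L=B_2(v_2)$ and $R=B_2(v_3)$. Both sets are cliques of $G^4$. As $B_2(v_0)$ misses $B_2(v_5)$, applying $(*)$ to $v_2,v_5$ gives $B_2(v_0)\subseteq L$. Thus $L$ contains the disjoint sets $B_1(v_0)$ and $B_1(v_3)$, and $|L|\ge2D$. Symmetrically, $B_2(v_5)\subseteq R$ and $|R|\ge2D$. Applying $(*)$ to $v_0,v_5$ now gives $L\cup R=V$. Every nonadjacent pair in $G^4$ therefore consists of a vertex outside $L$ and a vertex outside $R$, so
\begin{align*}
n\cdot a(G^4)&\ge n(n-1)-2(n-2D)^2\\
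 &=\tfrac73 dn+(n-\tfrac83 d)(3d+6-n)+(n-8).
\end{align*}
The middle term is nonnegative by hypothesis. So is the last, because the disjoint sets $B_1(v_0)$, $\{v_2,v_3\}$ and $B_1(v_5)$ give $n\ge2D+2\ge8$.
\quad\quad$\Box$

\bigskip

Theorem \ref{thm:four}, which we restate, now follows at once.

\begin{theorem}
If $d\ge2$ and $n\ge\frac83 d$, then $a(G^4)\ge\frac73 d$.
\end{theorem}

\noindent{\it Proof:} If $\diam(G)\le4$, then $a(G^4)=n-1\ge\lceil\frac83 d\rceil-1\ge\frac73 d$. (The last inequality is clear for $d\ge3$, and for $d=2$ it reads $5\ge\frac{14}{3}$.) So suppose that $\diam(G)\ge5$. Lemma \ref{lem:small} covers the case $n<3D$. If $n\ge3D$, then Theorem \ref{thm:one} with $k=1$ yields
\[a(G^4)\ge3D-\frac{2D^2}{n}-1\ge\tfrac73 D-1>\tfrac73 d,\]
and we are done.
\quad\quad$\Box$

\begin{thebibliography}{00}

\bibitem{DMS} M. DeVos, J. McDonald and D. Scheide. Average degree in graph powers, arXiv:1012.2950, 2010.

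\bibitem{DT} M. DeVos and S. Thomass\'e. Edge growth in graph cubes, arXiv:1009.0343, 2010.

\bibitem{He} P. Hegarty. A Cauchy-Davenport type result for arbitrary regular graphs, arXiv:0910.2250, 2009.

\bibitem{Po1} A. Pokrovskiy. Growth of graph powers, Electron. J. Combin. 18 (2011) P88.

\bibitem{Po2} A. Pokrovskiy. Edge growth in graph powers, Australas. J. Combin. 58 (2014) 347--357.

\end{thebibliography}

\end{document}
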